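\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[hypertexnames=false,hidelinks]{hyperref}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\git}{\mathord{/\mkern-6mu/}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

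\title[Cyclic quivers and Hironaka decompositions]{Cyclic quivers and Hironaka decompositions of invariants of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic size of the smallest Hironaka decomposition of the algebra of invariants of $d\geq 2$ matrices of size $n\times n$. Although this algebra is generated in degree at most $n^2$, every system of primary invariants contains an element of degree at least $\exp\bigl((\frac{d-1}{12d}+o(1))n\bigr)$ and requires at least $\exp\bigl((\frac{(d-1)^2}{12d}+o(1))n^3\bigr)$ secondary invariants. Both constants are sharp. As an application, we find the least denominator of the Hilbert series for every $n$ when $d\not\equiv 2 \pmod 4$. For every $d\geq2$ and all large $n$, the least denominator is not a product of binomials $1-t^k$.
\end{abstract}

\maketitle

\section{Introduction}

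The algebra of invariants of a complex reductive group is Cohen-Macaulay~\cite{HR}, so it is a free module over a polynomial subalgebra. A choice of such a subalgebra and of a basis gives every invariant a unique normal form. For this reason it is commonly regarded as the complete answer to a problem of invariant theory.

Let $\M_n$ be the space of complex $n\times n$ matrices, let $d\geq 2$, and let $C_{nd}\coloneqq\CC[\M_n^d]^{\GL_n}$ be the algebra of invariants of $d$ matrices under simultaneous conjugation. Its Krull dimension is $D\coloneqq(d-1)n^2+1$. A \textit{Hironaka decomposition} of $C_{nd}$ is an expression
\begin{equation}\label{Hironaka}
C_{nd}=\bigoplus_{j=1}^{s} q_j\,\CC[p_1,\dots,p_D]
\end{equation}
with homogeneous \textit{primary invariants} $p_i$ and homogeneous \textit{secondary invariants} $q_j$.

Such decompositions are known explicitly only for small $n$. Teranishi~\cite{T} found primary invariants of $C_{32}$ and $C_{42}$, of degrees at most $4$ and $6$, respectively. Eshmatov, Garc\'ia-Mart\'inez and Turdibaev~\cite{EGT} used noncommutative Poisson geometry to find all defining relations of $C_{42}$ and its $48$ secondary invariants, and they proposed larger sizes as the next problem. Hilbert series have been computed somewhat further~\cite{T,BS,Be,Do}. Van den Bergh~\cite{VdB} proved that their poles are roots of unity of order at most $n$, and \DJ okovi\'c~\cite{Do} formulated several conjectures on their numerators and denominators, based on two matrices of size at most $6$.

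The general bounds available so far suggest that~\eqref{Hironaka} should be of moderate size. The algebra $C_{nd}$ is generated in degree at most $n^2$ by the work of Procesi~\cite{Pr} and Razmyslov~\cite{Ra}; see~\cite{Go} for a recent improvement. Derksen and Makam proved that its null cone is defined in degree $O(n\log n)$~\cite{DM2}. They also proved that the closely related algebra of matrix semi-invariants has primary invariants of degree $n^2-n$~\cite{DM1}. In the study of matrix models, de Mello Koch and Jevicki~\cite{MJ} have proposed that the number of secondary invariants reflects the entropy of black holes, which is of order $n^2$.

This paper shows that Hironaka decompositions of $C_{nd}$ are much larger than these results suggest, and determines their size. Let $\pi(n,d)$ be the least possible value of $\max_i\deg p_i$ in~\eqref{Hironaka}, and let $s(n,d)$ be the least possible number of secondary invariants. The main result, Theorem~\ref{th:main}, states that for fixed $d$ and $n\to\infty$,
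\[
\log \pi(n,d)\sim\frac{d-1}{12d}\,n,\qquad \log s(n,d)\sim\frac{(d-1)^2}{12d}\,n^3 .
\]
For two matrices, some primary invariant must therefore have degree at least $e^{(1+o(1))n/24}$, and there must be at least $e^{(1+o(1))n^3/24}$ secondary invariants. Behind these estimates is Theorem~\ref{th:degrees}, which holds for every $n$. It decides exactly which sequences of integers not smaller than $n^4$ are the degrees of a system of primary invariants.

The cause of this growth is easy to describe. An invariant whose degree is not divisible by $r$ vanishes at every point of $\M_n^d\git\GL_n$ that is fixed under scaling by the $r$-th roots of unity. Hence the dimension $\delta_r$ of this fixed locus is a lower bound for the number of primary invariants of degree divisible by $r$. The fixed points are given by block cyclic matrices with $r$ blocks. Blocks of equal size give only about $(d-1)n^2/r$ parameters. However, blocks whose sizes first grow and then decay geometrically give about $\frac{(d-1)^2}{4d}(n-r)^2$ parameters. Thus \emph{every} prime up to $n/2$ must divide a fixed positive proportion of the degrees.

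The use of roots of unity to constrain systems of parameters goes back to Dixmier's work on binary forms~\cite{Di}. It was developed by Brouwer, Draisma and Popoviciu~\cite{BDP}, who also treat the converse problem for binary forms, and by Derksen~\cite{De} in his theory of universal denominators. Fixed points in moduli of representations were described through covering quivers by Reineke~\cite{Re}. What is new here is the determination of $\delta_r$ for matrix invariants, its growth, and the consequences.

As an application, in Section~\ref{applications} we study the Hilbert series of $C_{nd}$. Its least denominator always divides $\prod_{r\leq n}\Phi_r(t)^{\delta_r}$, where $\Phi_r$ is the $r$-th cyclotomic polynomial, and we prove equality for all $n$ when $d\not\equiv2\pmod 4$. When $d\equiv2\pmod4$, we prove equality of the exponents only under a parity condition. This still suffices to show, for every $d\geq 2$ and all large $n$, that the least denominator is not a product of binomials $1-t^k$. For two matrices this is already the case when $n=13$.

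\section{Preliminaries}

Throughout the paper $d\geq2$ is fixed, and all implied constants may depend on $d$. The symbol $\log$ denotes the natural logarithm. We write $\X\coloneqq\M_n^d\git\GL_n$ and denote by $o\in\X$ the image of the zero tuple. A tuple $X=(X_1,\dots,X_d)$ is called \emph{simple} or \emph{semisimple} if it makes $\CC^n$ a simple or semisimple module over the free algebra.

\begin{theorem}[\cite{Pr,Ra}]\label{th:gen}
The algebra $C_{nd}$ is generated by the traces of words of length at most $n^2$ in the generic matrices.
\end{theorem}

\begin{theorem}[\cite{A,Pr2}]\label{th:artin}
The points of $\X$ correspond bijectively to the conjugacy classes of semisimple tuples. A block triangular tuple has the same image in $\X$ as its block diagonal part. The simple tuples form a principal $\PGL_n$-bundle over a smooth open subset of $\X$.
\end{theorem}

\subsection{Hilbert series and Hironaka decomposition}
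For a finitely generated graded algebra $R$ with $R_0=\CC$, let $H_R(t)=\sum_j\dim R_j\,t^j$ be its Hilbert series, and put
\[
e(R)\coloneqq\lim_{t\to1^-}(1-t)^{\dim R}H_R(t)>0 .
\]
We abbreviate $H_{C_{nd}}$ to $H$. Homogeneous elements $p_1,\dots,p_D\in C_{nd}$ of positive degrees $k_1,\dots,k_D$ are primary invariants if and only if their only common zero in $\X$ is $o$. In that case~\eqref{Hironaka} gives $H(t)=\sum_jt^{\deg q_j}/\prod_i(1-t^{k_i})$. Consequently, the number of secondary invariants is
\begin{equation}\label{rank}
s=e(C_{nd})\,k_1\cdots k_D .
\end{equation}

\begin{lemma}\label{lem:e}
We have $n^{-2D}\leq e(C_{nd})\leq 1$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:gen}, there are $D$ algebraically independent homogeneous invariants of degree at most $n^2$. Hence $H(t)\geq(1-t^{n^2})^{-D}$ for $0<t<1$, which gives the lower bound.

Restriction to the tuples with $X_1$ diagonal embeds $C_{nd}$ in the span of those monomials in $n+(d-1)n^2$ variables that are invariant under the diagonal torus. The variables $(X_2)_{12},\dots,(X_2)_{1n}$ have linearly independent weights. An invariant monomial is therefore determined by the exponents of the other $D$ variables. Thus $H(t)\leq(1-t)^{-D}$ for $0<t<1$.
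\end{proof}

\subsection{Cyclic quivers}
Let $Q_r$ be the quiver with vertex set $\ZZ/r$ and $d$ arrows from $i$ to $i+1$ for each $i$. A representation of dimension vector $a=(a_i)_{i\in\ZZ/r}$ is a space $V=\bigoplus V_i$ with $\dim V_i=a_i$, together with operators $X_1,\dots,X_d$ such that $X_lV_i\subseteq V_{i+1}$. These tuples form a vector space $\Rep(Q_r,a)$, on which $G(a)=\prod\GL_{a_i}$ acts. We put
\[
|a|\coloneqq\sum_i a_i,\qquad A_j(a)\coloneqq\sum_i a_ia_{i+j},\qquad q(a)\coloneqq dA_1(a)-A_0(a),
\]
so that $q(a)=\dim\Rep(Q_r,a)-\dim G(a)$.

\begin{definition}
A vector $a$ is \emph{admissible} if its entries are positive integers and $a_i\leq d\,a_{i\pm1}$ for all $i$. For $1\leq r\leq n$ we define
\[
\delta_r\coloneqq 1+\max\{q(a)\mid a\in\ZZ^{\ZZ/r}\text{ is admissible and }|a|=n\},
\]
and we call \emph{optimal} the vectors that attain this maximum. In particular, $\delta_1=D$.
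\end{definition}

Since $d\geq2$, the quiver $Q_r$ is strongly connected and is not an oriented cycle. The criterion of Le Bruyn and Procesi then takes the following form.

\begin{theorem}[{\cite[Theorem 4]{LP}}]\label{th:LP}
If $a$ is admissible, then the simple representations form a non-empty open subset of $\Rep(Q_r,a)$.
\end{theorem}

Conversely, a simple representation in which some $X_l$ is non-zero has an admissible dimension vector. Indeed, $\sum_lX_lV$ and $\bigcap_l\ker X_l$ are subrepresentations, so they equal $V$ and $0$, respectively. This gives both inequalities, and these force every $a_i$ to be positive.

\begin{lemma}\label{lem:mono}
Let $r\geq2$, and let $a$ and $b$ be admissible.
\begin{enumerate}
\item The vector $a+b$ is admissible, and $q(a+b)\geq q(a)+q(b)+2$.
\item Adding $1$ to a smallest entry of $a$ gives an admissible vector with a strictly larger value of $q$.
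\end{enumerate}
\end{lemma}
\begin{proof}
The defining inequalities are linear, and
\[
q(a+b)-q(a)-q(b)=\sum_ia_i\bigl((db_{i+1}-b_i)+(db_{i-1}-b_i)\bigr)\geq2(d-1)|b|\geq 2 .
\]
If $a_i$ is a smallest entry, then $a_i+1\leq d\,a_{i\pm1}$. Raising it by $1$ increases $q$ by $d(a_{i-1}+a_{i+1})-2a_i-1\geq1$.
\end{proof}

Starting from $(1,\dots,1)$, the second part shows that the set defining $\delta_r$ is non-empty and that $\delta_r>0$.

\section{Description of the degrees of primary invariants}

\subsection{Overview}
The group $\CC^*$ acts on $\X$ by scaling all the matrices. Let $Z_r\subseteq\X$ be the set of points fixed by the $r$-th roots of unity. It is the zero set of the ideal $I_r$ generated by the homogeneous invariants whose degree is not divisible by $r$. We first prove that $\dim Z_r=\delta_r$. Then we show that these numbers govern the degrees of primary invariants. Finally, we estimate $\delta_r$ and sum over the primes.

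\subsection{Fixed points}
For a dimension vector $a$ with $|a|=n$, forgetting the grading gives a morphism $\Rep(Q_r,a)\to\X$. We denote the closure of its image by $Z(a)$. It is an irreducible variety.

\begin{proposition}\label{prop:fixed}
If $r>n$, then $Z_r=\{o\}$. If $r\leq n$, then $\dim Z_r=\delta_r$. The irreducible components of this dimension are the varieties $Z(a)$ with $a$ optimal, and a general element of $\Rep(Q_r,a)$ is a simple tuple for each such $a$.
\end{proposition}
\begin{proof}
We may assume that $r\geq2$. Let $\zeta$ be a primitive $r$-th root of unity. Given a representation of $Q_r$, let $g$ act on $V_i$ by $\zeta^i$. Then $gXg^{-1}=\zeta X$, so $Z(a)\subseteq Z_r$.

Conversely, let $X$ be a semisimple tuple representing a point of $Z_r$. By Theorem~\ref{th:artin}, $gXg^{-1}=\zeta X$ for some $g\in\GL_n$. Each $X_l$ maps the generalized eigenspace of $g$ for $\lambda$ into the one for $\zeta\lambda$. Choosing representatives of the cosets of $\langle\zeta\rangle$ in $\CC^*$ makes $X$ a representation of $Q_r$. We may replace it by the direct sum of its composition factors without changing the point of $\X$. Let $b^{(1)},\dots,b^{(m)}$ be the dimension vectors of the factors on which $X$ is non-zero. They are admissible, and $\sum|b^{(j)}|\leq n$. If $r>n$, this forces $m=0$, and so $Z_r=\{o\}$.

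Let $r\leq n$. The orbit of a simple representation in $\Rep(Q_r,b)$ has dimension $\dim G(b)-1$. Hence the points with given $b^{(1)},\dots,b^{(m)}$ form a constructible set of dimension at most $\sum_j(1+q(b^{(j)}))$. By Lemma~\ref{lem:mono}, this is less than $\delta_r$ unless $m=1$ and $b^{(1)}$ is optimal.

Now let $a$ be optimal, and let $X\in\Rep(Q_r,a)$ be general. By Theorem~\ref{th:LP} it is a simple representation of $Q_r$. We claim that it is a simple tuple. Let $B$ be the unital algebra generated by $X$. It is $\ZZ/r$-graded, and so is its radical $J$. Then $JV$ is a proper subrepresentation, so $J=0$ and $V$ is a semisimple $B$-module. The algebra $\End_B(V)$ is graded as well, with degree zero part $\CC$. If $V$ is not a simple $B$-module, then $\End_B(V)$ contains a non-zero homogeneous element of some degree $j\neq0$. Its kernel is a subrepresentation, so it is invertible. It follows that
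\[
\Tr\bigl(X_2^{r-1}X_1|_{V_0}\bigr)=\Tr\bigl(X_2^{r-1}X_1|_{V_j}\bigr).
\]
This equation does not hold identically on $\Rep(Q_r,a)$. To see this, choose a basis vector $v_i$ in each $V_i$, put $X_1v_0=v_1$ and $X_2v_i=v_{i+1}$ for $i\neq0$, and let all other matrix entries be zero. The two sides are then $1$ and $0$. The claim follows.

For a simple tuple, the matrix $g$ with $gXg^{-1}=\zeta X$ is unique up to a scalar, so the grading is unique up to rotation. A general fibre of $\Rep(Q_r,a)\to Z(a)$ is therefore a finite union of $G(a)$-orbits of simple representations. Hence $\dim Z(a)=1+q(a)=\delta_r$.
\end{proof}

\subsection{Divisibility conditions}
The fixed loci impose conditions on the degrees of primary invariants. In large degrees there are no other conditions.

\begin{theorem}\label{th:degrees}
If $k_1,\dots,k_D$ are the degrees of a system of primary invariants of $C_{nd}$, then
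\begin{equation}\label{divisibility}
\#\{i\mid r\text{ divides }k_i\}\geq\delta_r\qquad\text{for all }1\leq r\leq n.
\end{equation}
Conversely, any integers $k_1,\dots,k_D\geq n^4$ that satisfy~\eqref{divisibility} are the degrees of a system of primary invariants.
\end{theorem}
\begin{proof}
The primary invariants whose degree is not divisible by $r$ vanish on the cone $Z_r$. The remaining ones cut it down to the point $o$. By Krull's theorem there are at least $\dim Z_r=\delta_r$ of them.

For the converse, fix the generators of Theorem~\ref{th:gen}. For $x\in\X\setminus\{o\}$, let $r(x)$ be the greatest common divisor of the degrees of the generators that do not vanish at $x$. A semigroup generated by positive integers at most $N$ contains every multiple of their greatest common divisor that is at least $N^2$. Hence, in every degree $k\geq n^4$ divisible by $r(x)$, some product of generators does not vanish at $x$.

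The set $U_r=\{x\mid r(x)=r\}$ is constructible, stable under $\CC^*$, and contained in $Z_r$. In particular, it is empty for $r>n$. Put $W=\prod_i(C_{nd})_{k_i}$, and consider
\[
Y_r=\{(x,p_1,\dots,p_D)\in U_r\times W\mid p_1(x)=\dots=p_D(x)=0\}.
\]
By~\eqref{divisibility}, the fibre over each $x\in U_r$ is a subspace of codimension at least $\delta_r$ in $W$. Thus $\dim Y_r\leq\dim W$. Every non-empty fibre of $Y_r\to W$ is a union of one-dimensional $\CC^*$-orbits, so the image of $Y_r$ has dimension less than $\dim W$. A general element of $W$ lies in none of these finitely many images, and its only common zero is $o$.
\end{proof}

\subsection{Size of the fixed loci}\label{ss:edges}
Let $r\geq2$ and let $a$ be admissible. Choose two distinct vertices carrying its largest entry $M$ and its smallest entry $\mu$. They divide the cycle $\ZZ/r$ into two arcs, and we orient both arcs from the first vertex to the second. For each of the $r$ edges of the cycle, let $u$ and $v$ be the entries at its tail and head, and put
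\[
\rho\coloneqq dv-u\geq0,\qquad \ell\coloneqq\log_d\frac{dv}{u}=\log_d\Bigl(1+\frac{\rho}{u}\Bigr),\qquad \tau\coloneqq\rho-(d-1)\ell .
\]
The first chosen vertex is a tail twice, and the second is a head twice. Every other vertex is once a tail and once a head. Summing over the edges, we obtain
\begin{align}
q(a)&=M^2-\mu^2+\sum u\rho,\label{id:q}\\
\sum\rho&=(d-1)|a|-(d+1)(M-\mu),\qquad \sum\ell=r-2\log_d(M/\mu),\label{id:rho}\\
\sum\tau&=(d-1)(|a|-r)-(d+1)(M-\mu)+2(d-1)\log_d(M/\mu).\label{id:tau}
\end{align}

We call an edge \emph{inactive} if $u=dv$ or $u=v=1$, and \emph{active} otherwise. Inactive edges have $\tau=0$. There is a constant $\gamma>0$, depending only on $d$, such that
\begin{equation}\label{edge}
0\leq u\ell\leq\frac{\rho}{\log d}\ \text{ for all edges},\qquad \tau\geq\gamma\rho\geq\gamma\ \text{ for active edges}.
\end{equation}
The first statement follows from $\log(1+x)\leq x$. For the second, note that $\tau=h(dv)-h(u)$, where $h(x)=x-(d-1)\log_dx$ is strictly convex and $h(1)=h(d)$. Thus $\tau/\rho$ is the slope of the chord of $h$ over $[u,dv]$. For an active edge, this is at least the slope over $[1,2d]$ if $u=1$, and at least the slope over $[2,\max(d,3)]$ if $u\geq2$. Both slopes are positive.

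\begin{proposition}\label{prop:delta}
Put $c\coloneqq\frac{(d-1)^2}{4d}$. For $2\leq r\leq n$,
\[
c\,(n-r)^2-\frac{n^2}{r^2}\ \leq\ \delta_r\ \leq\ c\,(n-r)^2+O\Bigl(\frac{n^2}{r}+n\log n\Bigr).
\]
\end{proposition}
\begin{proof}
Let $b=\lfloor(d-1)(n-r)/(2d)\rfloor$, and define
\[
a_i=1+\lfloor b/d^{\,j(i)}\rfloor,
\]
where $j(i)$ is the distance from $i$ to $\{0,1\}$ in the cycle. This vector is admissible, because $1+\lfloor x\rfloor\leq d(1+\lfloor x/d\rfloor)$. Moreover, $|a|\leq r+2bd/(d-1)\leq n$. We have $M=b+1$ and $\mu\leq n/r$, and the edge from $0$ to $1$ has $u\rho=(d-1)M^2$. By Lemma~\ref{lem:mono} and~\eqref{id:q},
\[
\delta_r\geq q(a)\geq dM^2-\mu^2\geq c\,(n-r)^2-n^2/r^2 .
\]

Now let $a$ be optimal. Since $\tau\geq0$ on every edge, \eqref{edge} and~\eqref{id:rho} give
\[
\sum u\rho=\sum u\tau+(d-1)\sum u\ell\leq M\sum\tau+O(n).
\]
Substituting~\eqref{id:tau} and using~\eqref{id:q}, we get
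\[
q(a)\leq M\bigl((d-1)(n-r)-dM\bigr)+(d+1)M\mu+O(n\log n).
\]
The first term is at most $c\,(n-r)^2$, and $M\mu\leq n^2/r$.
\end{proof}

\subsection{Outcome}
Recall that $\pi(n,d)$ is the least possible maximal degree of a system of primary invariants of $C_{nd}$, and that $s(n,d)$ is the least possible number of secondary invariants.

\begin{theorem}\label{th:main}
For every fixed $d\geq2$, as $n\to\infty$,
\[
\log \pi(n,d)=\Bigl(\frac{d-1}{12d}+o(1)\Bigr)n,\qquad
\log s(n,d)=\Bigl(\frac{(d-1)^2}{12d}+o(1)\Bigr)n^3 .
\]
A single sequence of Hironaka decompositions attains both estimates.
\end{theorem}
\begin{proof}
In this proof $p$ runs over primes. The prime number theorem and partial summation give
\begin{equation}\label{pnt}
\sum_{p\leq n}(n-p)^2\log p=\Bigl(\frac13+o(1)\Bigr)n^3 .
\end{equation}
Let $k_1,\dots,k_D$ be the degrees of any system of primary invariants. By Theorem~\ref{th:degrees} and Proposition~\ref{prop:delta},
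\[
\sum_i\log k_i\geq\sum_{p\leq n}\delta_p\log p\geq\Bigl(\frac c3+o(1)\Bigr)n^3 .
\]
Dividing by $D$ gives the lower bound for $\pi(n,d)$. By~\eqref{rank} and Lemma~\ref{lem:e},
\begin{equation}\label{logrank}
\log s=\sum_i\log k_i+O(n^2\log n),
\end{equation}
which gives the lower bound for $s(n,d)$.

For the upper bounds, let $n$ be large, and put
\[
y=\frac{n}{\log n},\qquad L=\prod_{p\leq y}p^{\lfloor\log_pn\rfloor}.
\]
The number of primes up to $y$ is asymptotic to $n/\log^2n$. Hence $L\geq n^4$ and $\log L=o(n)$. Start with $k_1=\dots=k_D=L$. For each prime $p$ with $y<p\leq n$ in turn, multiply the $\delta_p$ smallest of the current numbers by $p$. This is possible because $\delta_p=\dim Z_p\leq D$. Each step preserves the inequality $\max k_i\leq n\min k_i$.

The resulting numbers satisfy~\eqref{divisibility}. Indeed, let $r\leq n$. If $r$ has no prime factor greater than $y$, then $r$ divides $L$. If it has such a factor $p$, then $r/p<\log n\leq y$, so $r$ divides $pL$. In this case $r$ divides at least $\delta_p$ of the $k_i$, and $\delta_p\geq\delta_r$ because $Z_r\subseteq Z_p$. By Theorem~\ref{th:degrees}, the $k_i$ are the degrees of a system of primary invariants.

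Finally, Proposition~\ref{prop:delta} and~\eqref{pnt} give
\[
\sum_i\log k_i=D\log L+\sum_{y<p\leq n}\delta_p\log p\leq\Bigl(\frac c3+o(1)\Bigr)n^3 .
\]
Both upper bounds follow, by~\eqref{logrank} and by $\log\max k_i\leq\log n+\frac1D\sum_i\log k_i$.
\end{proof}

\subsection{Final considerations}
For $C_{42}$ we have $(\delta_2,\delta_3,\delta_4)=(9,5,5)$. Among the $17$ primary invariants used in~\cite{T,EGT}, the numbers of degrees divisible by $2$, $3$ and $4$ are $11$, $6$ and $6$. In this range the optimal vectors are almost constant (see Appendix~\ref{table}), and $e^{n/24}$ is close to $1$. This is why the computed cases give no sign of the exponential growth.

The primary invariants in the upper bounds are general elements of the prescribed degrees. We do not give explicit formulas for them.

\section{Applications to the Hilbert series}\label{applications}

The order of a pole of $H(t)$ at a primitive $r$-th root of unity is at most $\dim Z_r$; compare~\cite{De}. To prove equality, one has to exclude cancellation between the components of $Z_r$. We use the following version of the Lefschetz fixed point formula.

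Let $r\geq2$, let $\zeta$ be a primitive $r$-th root of unity, and let $\sigma$ act on the degree $j$ part of any graded module by $\zeta^j$. For $r\leq n$, a general point of a component $Z\subseteq Z_r$ of dimension $\delta_r$ is a smooth point of $\X$, by Proposition~\ref{prop:fixed}. Let $\Delta(Z)$ be the product of the numbers $1-\lambda$, taken over the eigenvalues $\lambda\neq1$ of $\sigma$ on the cotangent space of $\X$ at such a point, with multiplicities.

\begin{lemma}\label{lem:lefschetz}
If $r>n$, then $H(t)$ has no pole at $\zeta$. If $r\leq n$, then
\[
\lim_{t\to\zeta}(1-t/\zeta)^{\delta_r}H(t)=\sum_Z\frac{e(\CC[Z])}{\Delta(Z)},
\]
where $Z$ runs over the components of $Z_r$ of dimension $\delta_r$.
\end{lemma}
\begin{proof}
Write $C=C_{nd}$. Choose homogeneous generators of $I_r$ whose degrees $j_1,\dots,j_m$ are not divisible by $r$. Their Koszul homology modules $K_i$ are finitely generated graded $C/I_r$-modules, and
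\begin{equation}\label{koszul}
H(t)\prod_{l=1}^m(1-t^{j_l})=\sum_i(-1)^iH_{K_i}(t).
\end{equation}
The product does not vanish at $\zeta$. For $r>n$ the $K_i$ are finite-dimensional, which proves the first statement.

Let $r\leq n$, and let $\pp$ be the prime ideal of a component $Z$ of dimension $\delta_r$. The ideal $I_r$ defines the fixed point scheme of $\sigma$, which is smooth within the smooth locus of $\X$. So $C_\pp$ is regular and $I_rC_\pp=\pp C_\pp$. Let $\kappa$ be its residue field. A finitely generated graded $C/I_r$-module $K$ has a filtration whose factors are shifts of graded domains that are quotients of $C/I_r$. The Hilbert series of these domains are series in $t^r$. It follows that
\[
\lim_{t\to\zeta}(1-t/\zeta)^{\delta_r}H_K(t)=\sum_\pp e(C/\pp)\Tr_\kappa(\sigma\,|\,K_\pp).
\]
Our generators generate the maximal ideal of the regular local ring $C_\pp$. Hence $(K_i)_\pp=\bigwedge^i(K_1)_\pp$, and there is a $\sigma$-equivariant exact sequence
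\[
0\to(K_1)_\pp\to\kappa^m\to\pp C_\pp/\pp^2C_\pp\to0 .
\]
The last term is the conormal space of $Z$, on which $1-\sigma$ has determinant $\Delta(Z)$. Therefore
\[
\sum_i(-1)^i\Tr_\kappa(\sigma\,|\,(K_i)_\pp)=\det(1-\sigma\,|\,(K_1)_\pp)=\frac{\prod_l(1-\zeta^{j_l})}{\Delta(Z)},
\]
and the formula follows from~\eqref{koszul}.
\end{proof}

\begin{theorem}\label{th:poles}
Let $r\leq n$. The order of the pole of $H(t)$ at a primitive $r$-th root of unity is at most $\delta_r$. It is equal to $\delta_r$ if $d\not\equiv2\pmod4$, or if $A_1(a)$ has the same parity for all optimal vectors $a$. In particular, for every $n$ and every $d\geq 3$ with $d\not\equiv2\pmod4$, the least denominator of the Hilbert series of $C_{nd}$ is
\[
\prod_{r=1}^n\Phi_r(t)^{\delta_r}.
\]
\end{theorem}
\begin{proof}
The case $r=1$ is clear, so let $r\geq 2$. Since $H$ has rational coefficients, we may take $\zeta=e^{-2\pi \mathrm{i}/r}$. The numbers $e(\CC[Z])$ are positive. By Lemma~\ref{lem:lefschetz}, it suffices to show that under either hypothesis all the $\Delta(Z(a))$ with $a$ optimal have the same argument.

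Let $X\in\Rep(Q_r,a)$ be general, and let $g$ act on $V_i$ by $\zeta^i$. By Theorem~\ref{th:artin}, the tangent space of $\X$ at the image of $X$ is $\M_n^d/[\M_n,X]$. Scaling by $\zeta$ acts on it through $Y\mapsto\zeta g^{-1}Yg$. Put $\M^{(j)}=\bigoplus_i\Hom(V_i,V_{i+j})$, a space of dimension $A_j=A_j(a)$. For $j\neq0$ in $\ZZ/r$, the eigenspace for $\zeta^{-j}$ is $(\M^{(j+1)})^d/[\M^{(j)},X]$. Only scalars commute with $X$, so this eigenspace has dimension $dA_{j+1}-A_j$. Thus
\[
\Delta(Z(a))=\prod_{j=1}^{r-1}\bigl(1-e^{2\pi \mathrm{i}j/r}\bigr)^{dA_{j+1}-A_j}.
\]
The number $1-e^{2\pi \mathrm{i}j/r}$ has argument $\pi(\frac jr-\frac12)$. From $A_j=A_{-j}$ and $\sum_jA_j=n^2$ we get
\[
\sum_{j=1}^{r-1}A_j\Bigl(\frac jr-\frac12\Bigr)=0,\qquad
\sum_{j=1}^{r-1}A_{j+1}\Bigl(\frac jr-\frac12\Bigr)=\frac{A_0+A_1}{2}-\frac{n^2}{r}.
\]
Since $a$ is optimal, $A_0=dA_1-\delta_r+1$. Up to a term independent of $a$, the argument of $\Delta(Z(a))$ is therefore
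\[
\pi\,\frac{d(d+1)}{2}\,A_1(a).
\]
This is constant modulo $2\pi$ if $4$ divides $d$, or if the parity of $A_1(a)$ is constant. The latter always holds for odd $d$, because then $A_1\equiv A_0+\delta_r-1\equiv n+\delta_r-1\pmod2$.
\end{proof}

For $C_{42}$ the optimal vectors are unique up to rotation. We obtain
\[
\Phi_1^{17}\Phi_2^{9}\Phi_3^{5}\Phi_4^{5}=-(1-t)^3(1-t^2)^4(1-t^3)^5(1-t^4)^5,
\]
which is, up to sign, the denominator recorded in~\cite{Do,EGT}.

The same pattern fails for $C_{13,2}$. Suppose that its least denominator were a product of binomials $1-t^k$, and let $\nu_r$ be the order of the pole at a primitive $r$-th root of unity. By M\"obius inversion, the number of factors equal to $1-t$ would be
\[
\nu_1-(\nu_2+\nu_3+\nu_5+\nu_7+\nu_{11}+\nu_{13})+(\nu_6+\nu_{10}).
\]
By Theorem~\ref{th:poles} and Appendix~\ref{table}, this is at most $170-230+46<0$.

When $d\equiv2\pmod4$, optimal vectors of different parities can occur. For $d=2$, $n=9$ and $r=5$, both $(2,2,2,2,1)$ and $(2,3,2,1,1)$ are optimal. We do not know whether such contributions ever cancel. To cover every $d$, we exhibit many values of $r$ for which the optimal vector is unique.

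\begin{proposition}\label{prop:unique}
Let $k$ be sufficiently large in terms of $d$. Let $N$ be an integer with $\bigl|N-\frac{2d^{k+1}}{d+1}\bigr|\leq d^{k/3}$, and put $m=N-1+2\sum_{i=1}^k(d^i-1)$. If $r>m$ and $n=r+m$, then up to rotation the only optimal vector is
\[
a^*=(d,d^2,\dots,d^k,N,d^k,\dots,d^2,d,1,\dots,1).
\]
\end{proposition}
\begin{proof}
We use the notation of Subsection~\ref{ss:edges}. All estimates refer to $k\to\infty$ and are uniform in $N$ and $r$. Since $n<2r$, every admissible $a$ with $|a|=n$ has $\mu=1$ and $M\leq m+1$. For each edge put
\[
w\coloneqq(d-1)(u-1)\ell-(M-u)\tau,
\]
so that $u\rho=M\tau+(d-1)\ell+w$. Then \eqref{id:q}--\eqref{id:tau} give
\[
q(a)=(d-1)r+F(M)+\sum w,
\]
where
\[
F(M)=M\bigl((d-1)m-dM\bigr)+(d+1)M-1+2(d-1)(M-1)\log_dM .
\]
Let $M_0=(d-1)m/(2d)$. We have
\[
F(M)=F(M_0)-d(M-M_0)^2+O(|M-M_0|\log m)
\]
and $N=M_0+O(m^{1/3})$. Hence
\begin{equation}\label{F}
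F(M)\leq F(N)-(M-M_0)^2+o(m).
\end{equation}
Inactive edges have $w=0$. By~\eqref{edge}, there is a constant $K$ such that every edge satisfies $(d-1)(u-1)\ell\leq K\tau$. In particular, $\sum w\leq K\sum\tau=O(m)$.

The vector $a^*$ is admissible, and its only active edges are the two that leave the entry $N$. For this vector, $\sum w=(d-1)\theta M_0+o(m)$, where
\[
\theta\coloneqq2\log_d\frac{d+1}{2}>1 .
\]
Now let $a$ be optimal. From $q(a)\geq q(a^*)$ and~\eqref{F} we get $M=M_0+O(\sqrt m)$. Using~\eqref{F} again, together with~\eqref{id:tau}, we obtain
\begin{equation}\label{budget}
\sum w\geq(d-1)\theta M-o(m),\qquad \sum\tau=(d-1)M+o(m).
\end{equation}

Call a vertex \emph{high} if its entry is at least $M-2K$. Call an edge \emph{high} if its tail is high, and \emph{low} otherwise. There are $O(1)$ high edges, since $\sum_i(a_i-1)=m$. They satisfy $w\leq(d-1)M\ell$ and $\ell=\log_d(1+\tau/M)+o(1)$. Low edges satisfy $w\leq-\frac12(M-u)\tau$. So~\eqref{budget} gives
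\begin{equation}\label{highlow}
(d-1)M\Bigl(\sum_{\mathrm{high}}\log_d\Bigl(1+\frac\tau M\Bigr)-\theta\Bigr)\geq\frac12\sum_{\mathrm{low}}(M-u)\tau-o(m).
\end{equation}

Suppose that there is a high vertex other than the chosen one. An edge ending there has $\tau\geq(d-1)M-O(\log m)$. By~\eqref{budget}, all other edges have $\tau=o(m)$. The sum over the high edges in~\eqref{highlow} is then at most $1+o(1)$, which contradicts $\theta>1$.

Hence there are exactly two high edges. By~\eqref{budget}, \eqref{highlow} and the strict concavity of the logarithm, both have $\tau=\frac{d-1}{2}M+o(m)$. The entries at their heads are thus
\[
\frac{d+1}{2d}M+o(m)=(1+o(1))\,d^k .
\]
By~\eqref{budget} and~\eqref{edge}, every low edge has $\rho=o(m)$, and so $v\leq M/d+o(m)$. It follows that $u\leq\frac45M$ on every low edge. The left-hand side of~\eqref{highlow} is $o(m)$, so $\sum_{\mathrm{low}}\tau=o(1)$. By~\eqref{edge}, all low edges are inactive.

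After the first edge of each arc, the entries are therefore divided by $d$ at every step until they reach $1$, and then they remain equal to $1$. The two entries next to $M$ are powers of $d$, so both are $d^k$. Finally, $|a|=n$ gives $M=N$.
\end{proof}

\begin{corollary}
Let $d\geq2$ and let $n$ be sufficiently large. If $k_1,\dots,k_D$ are positive integers such that $H(t)\prod_{i=1}^D(1-t^{k_i})$ is a polynomial, then $\max_ik_i\geq\exp(n^{1/3})$. In particular, the least denominator of the Hilbert series of $C_{nd}$ is not a product of binomials $1-t^k$.
\end{corollary}
\begin{proof}
Let $k$ be the largest integer with $d^k\leq n/20$, and put $J=\lceil d^{k/3}\rceil$. The numbers $m$ of Proposition~\ref{prop:unique} include $J$ consecutive integers, and they satisfy $n/(20d)\leq m<n/2$. By Theorem~\ref{th:poles} and Proposition~\ref{prop:delta}, we get $J$ consecutive integers $r=n-m>n/2$ for which the pole at a primitive $r$-th root of unity has order $\delta_r\geq\eta D$. Here $\eta>0$ depends only on $d$. Each such $r$ divides at least $\eta D$ of the $k_i$.

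Let $\Lambda$ be the least common multiple of these integers, and let $R$ be the largest of them. Every prime power dividing $\Lambda$ divides one of them, so $\prod_ik_i\geq\Lambda^{\eta D}$. The partial fraction expansion of $(J-1)!/(R(R-1)\cdots(R-J+1))$ has integer coefficients, which shows that $\binom RJ$ divides $\Lambda$. Hence, for large $n$,
\[
\log\max_ik_i\geq\eta\log\Lambda\geq\eta J\log\frac{n}{2J}\geq n^{1/3}.
\]

If the least denominator were a product of binomials, it would have exactly $D$ factors, because the pole at $1$ has order $D$. By Lemma~\ref{lem:lefschetz}, each factor would have degree at most $n$. This contradicts the bound just proved.
\end{proof}

\appendix
\section{Optimal vectors for two matrices}\label{table}

For $d=2$ we have $q(a)=\sum_ia_i^2-\sum_i(a_i-a_{i+1})^2$, and the values below can be checked by hand. Optimal vectors are listed up to rotation and reversal, and $1^j$ stands for $j$ consecutive ones. For $n=13$ only the squarefree values of $r$ are shown.

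\renewcommand{\arraystretch}{1.2}
\begin{center}
\begin{tabular}{cccl}
\toprule
$n$ & $r$ & $\delta_r$ & Optimal vectors\\ \midrule
4 & 1 & 17 & $(4)$\\
 & 2 & 9 & $(2,2)$\\
 & 3 & 5 & $(2,1,1)$\\
 & 4 & 5 & $(1^4)$\\ \midrule
13 & 1 & 170 & $(13)$\\
 & 2 & 84 & $(7,6)$\\
 & 3 & 56 & $(5,4,4)$\\
 & 5 & 34 & $(3,3,3,2,2)$\\
 & 6 & 28 & $(3,2,2,2,2,2)$, $(2,3,3,2,2,1)$, $(2,4,3,2,1,1)$\\
 & 7 & 26 & $(2,3,3,2,1^3)$\\
 & 10 & 18 & $(2,2,2,1^7)$\\
 & 11 & 16 & $(2,2,1^9)$\\
 & 13 & 14 & $(1^{13})$\\ \bottomrule
\end{tabular}
\end{center}

\end{document}
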